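\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage,times}

\newtheorem{observation}[theorem]{Observation}
\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\gebp}{\mbox{\textsc{gebp}}}
\newcommand{\ebp}{\mbox{\textsc{ebp}}}
\newcommand{\ubs}{\mbox{\textsc{ebp-ubs}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{An approximation scheme with a linear exponent for the generalized extensible bin packing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the generalized extensible bin packing problem, $n$ jobs are assigned to $m$ machines, each with its own capacity, fixed cost, and price of overtime. Levin gave an efficient polynomial time approximation scheme (EPTAS) for this problem whose running time is $(1/\eps)^{O(1/\eps^{10})}$ times a polynomial. We present a deterministic EPTAS with running time $2^{O(1/\eps)}+O(n+m)$. The exponent has no logarithmic factors, so the bound is new even for identical machines. The scheme rests on showing that jobs which are much smaller than their machines can be described by few numbers, and that the lengths of these descriptions form a geometric series. In addition, we show that under the exponential time hypothesis the exponent cannot be reduced below $(1/\eps)^{1-o(1)}$, even for identical machines.
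\end{abstract}

\section{Introduction}
We study the {\em generalized extensible bin packing problem} (\gebp) of Levin \cite{Levin}. An instance has $n$ jobs with sizes $p_j\geq 0$ and $m$ machines. Machine $i$ has a fixed cost $f_i>0$, a capacity $c_i>0$, and an overtime rate $\sigma_i>0$, and these satisfy
\begin{equation}\label{assump}
f_i=c_i\cdot\sigma_i .
\end{equation}
A solution assigns each job to a machine. The load $L_i$ of machine $i$ is the total size of its jobs, and the machine costs
\[ cost_i(L_i)=f_i+\sigma_i\cdot\max\{0,L_i-c_i\}=\sigma_i\cdot\max\{c_i,L_i\}. \]
We wish to minimize $\sum_i cost_i(L_i)$. If $\sigma_i=1$ for all $i$, we obtain extensible bin packing with unequal bin sizes (\ubs). If moreover all capacities are equal, we obtain the extensible bin packing problem (\ebp), which is already strongly NP-hard.

A polynomial time approximation scheme (PTAS) returns, for every fixed $\eps>0$ and in polynomial time, a solution of cost at most $1+\eps$ times the optimum. It is an EPTAS if its running time is a function of $\eps$ times a polynomial in the input length. Our subject is the growth of this function. We count arithmetic operations, comparisons, table accesses, and rounding to an integer or to a power of two as single steps. In the bit model, the term $O(n+m)$ below becomes a polynomial in the input length.

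Constant factor approximations were given for \ebp\ by Dell'Olmo et al.~\cite{DKST} and for \ubs\ by Dell'Olmo and Speranza \cite{DS}. Coffman and Lueker \cite{CL} gave an asymptotic scheme for \ebp. The EPTAS of Alon et al.~\cite{AAWY} for identical machines applies to \ebp, and so does the faster one of Jansen, Klein, and Verschae \cite{JKV}, which takes time $2^{O((1/\eps)\log^4(1/\eps))}+O(n\log n)$. Epstein and Tassa \cite{ET} obtained a PTAS for \ubs. Levin \cite{Levin} obtained the first EPTAS for \ubs\ and for \gebp, with running time $(1/\eps)^{O(1/\eps^{10})}\cdot n^2m^3\log^3m$. We know of no faster scheme for either problem.

For the related makespan objective, the power of the logarithm in the exponent was lowered by Jansen and Rohwedder \cite{JR} and by Berndt et al.~\cite{BDJR}. Very recently Jansen \cite{Jansen} reached $2^{O((1/\eps)\log(1/\eps))}+O(n)$ for identical and uniformly related machines. The remaining logarithm reflects the $\Theta((1/\eps)\log(1/\eps))$ rounded job sizes that matter to a single machine, so carrying these formulations over to \ebp\ would not remove it.

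Our main result (Theorem \ref{main}) is a deterministic EPTAS for \gebp\ with running time
\[ 2^{O(1/\eps)}+O(n+m). \]
It improves the known bounds for \gebp, \ubs, and \ebp. We also prove (Theorem \ref{lower}) that under the exponential time hypothesis (ETH) the exponent must be at least $(1/\eps)\cdot 2^{-O(\sqrt{\log(1/\eps)})}$, already for \ebp. Hence the optimal exponent is $(1/\eps)^{1-o(1)}$. We do not determine the $o(1)$ term, and in particular we leave open whether time $2^{o(1/\eps)}$ is possible. Our scheme uses that the objective is a sum, and we make no claim about the makespan.

The main new step concerns the jobs that are about $4^k$ times smaller than the machines they are placed on. We split their size range into only $O((k+1)/(2^k\eps))$ adaptively chosen cells, and record the number of jobs and their total size in each cell. We show that two multisets with the same record can replace each other in any packing, at a small increase of every load. Summed over $k$, the records take $O(1/\eps)$ bits. They serve both as the constraints of an integer program and as the states of a dynamic program over the capacities.

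Several ingredients come from earlier work. Sending unwanted jobs to a machine of minimum rate is from \cite{Levin}. Passing a volume of tiny jobs along a shortest path goes back to Hochbaum and Shmoys \cite{HS} and is also used in \cite{Levin}. We use linear grouping \cite{FL} and the halving method of \cite{JR} for integer programs. The closest predecessor of our records is the slot relaxation of Buchem et al.~\cite{BRVW}, which prescribes for each machine the number and average size of its jobs in each size class. Lemma \ref{swap} is a version of their rounding by swaps. Size classes coarser than $1+\eps$ were used for $\ell_q$-norms by Chen, Tao, and Verschae \cite{CTV}. Our lower bound follows the approach of \cite{CJZ,CTV}, as explained in Section \ref{lowersec}.

\paragraph{Paper outline.} Section \ref{presec} rounds the input and restricts the form of the solutions. Section \ref{sumsec} introduces the records, which we call summaries. In Section \ref{plansec} we reduce \gebp\ to the choice of an optimal collection of summaries, and in Section \ref{dpsec} we compute this collection. The lower bound is proved in Section \ref{lowersec}.

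\section{Rounding the input and restricting the solutions}\label{presec}
Let $N=4^r$ for an integer $r\geq2$. We design a $(1+O(1/N))$-approximation algorithm with running time $2^{O(N)}+O(n+m)$, where all hidden constants are absolute. It then suffices to take $N=\Theta(1/\eps)$.

Divide all $\sigma_i$ and $f_i$ by $\min_i\sigma_i$, so that some machine has rate $1$. From now on a solution may also {\em reject} a job $j$ at cost $p_j$. This does not change the optimum, since rejected jobs can be moved to a machine of rate $1$ without increasing the cost. In the problem with rejection we only use that $\sigma_i\geq1$ for all $i$. Let $P=\sum_jp_j$ and $F=\sum_if_i$.

\begin{observation}\label{obs}
Every solution costs at least $\max\{P,F\}$. Rejecting all jobs of machine $i$ increases the cost by at most $c_i$.
\end{observation}
\begin{proof}
The first claim follows from $cost_i(L)\geq\max\{L,f_i\}$. For the second, the increase is $\sigma_ic_i+L_i-cost_i(L_i)$. This equals $L_i$ if $L_i\leq c_i$, and $c_i-(\sigma_i-1)(L_i-c_i)$ otherwise.
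\qed\end{proof}

A number $x$ has {\em scale} $b$ if $4^{b-1}<x\leq4^b$. Let $u_b=4^b/N$. The {\em sizes of scale $b$} are the $3N/4$ multiples of $u_b$ that have scale $b$. Every number $x$ of scale $b$ satisfies $u_b<4x/N$.

\begin{lemma}\label{round}
At the expense of $O(n+m)$ time and a factor of $1+O(1/N)$, we may assume that each of the numbers $p_j,c_i,\sigma_i$ is a size of some scale in $\{-H,\ldots,H\}$, where $H=\Theta(\log(N(n+m)))$.
\end{lemma}
\begin{proof}
If $F\geq NP$, rejecting all jobs is a $(1+1/N)$-approximation. Otherwise, scale sizes, capacities, and fixed costs so that $P=1$. Reject all jobs smaller than $1/(Nn)$, and leave empty all machines of capacity below $1/(Nm)$. By Observation \ref{obs}, this loses at most $2/N$, while the optimum is at least $1$. Remove these jobs and machines. The remaining numbers satisfy $1/(Nn)\leq p_j\leq1$, $1/(Nm)\leq c_i\leq N$, and $1\leq\sigma_i\leq N^2m$. Round each of them up to the next size of its scale, and reset $f_i=c_i\sigma_i$. The cost of every solution is multiplied by a factor between $1$ and $(1+4/N)^2$.
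\qed\end{proof}

Below, $P$, $F$, and the optimal cost $\opt$ refer to the rounded instance. We sort jobs and machines into buckets by their parameters. Let $J_b$ be the multiset of jobs of scale $b$, let $n_b=|J_b|$, and let $V_b$ be its total size. Let $M_a$ be the set of machines whose capacity has scale $a$, and let $m_a=|M_a|$. Then
\begin{equation}\label{budget}
n_b4^b\leq4V_b,\qquad \sum_a m_a4^a\leq4\opt,\qquad \sum_a\sum_{i\in M_a}\sigma_iu_a\leq\frac{4\opt}{N}.
\end{equation}

A {\em profile} for scale $a$ is a multiset of at most $m_a$ {\em bins} with sizes in $\{u_a,2u_a,\ldots,2Nu_a\}$, in which every multiplicity is divisible by $\lfloor m_a/N\rfloor+1$. There are at most $\binom{3N}{N}\leq2^{3N}$ profiles for each scale.

\begin{definition}
A solution is {\em binned} if for every $a$, each machine $i\in M_a$ is of one of the following kinds, and the bins on $M_a$ form a profile.
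\begin{itemize}
\item It is {\em idle}, that is, it has no jobs.
\item It is {\em dedicated} to one job, whose size $p$ has scale in $\{a+1,\ldots,a+r-1\}$ and satisfies $(\sigma_i-1)p\leq f_i$.
\item It carries a bin of size $B_i$, and its jobs have scale at most $a$ and total size at most $B_i$.
\end{itemize}
In the {\em nominal cost} of the solution, a machine with a bin pays $cost_i(B_i)$ instead of $cost_i(L_i)$.
\end{definition}

\begin{lemma}\label{binned}
There is a binned solution of nominal cost at most $(1+O(1/N))\opt$.
\end{lemma}
\begin{proof}
Take an optimal solution that rejects as many jobs as possible. Every job $j$ on machine $i$ satisfies $L_i-p_j<c_i$, as otherwise rejecting $j$ would not increase the cost. Thus if $i$ has at least two jobs, each of them is smaller than $c_i$, and $L_i<2c_i$. So a non-empty machine $i\in M_a$ either has jobs of scale at most $a$ and load at most $2\cdot4^a$, or has a single job of some scale $b>a$.

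In the second case the size $p$ of the job satisfies $\sigma_ip\leq f_i+p$ by optimality. If $b<a+r$, the machine is dedicated. Otherwise we reject the job, losing at most $c_i\leq4^{b-r}<4p/N$. In the first case we give $i$ a bin of size $B_i=\lceil L_i/u_a\rceil u_a$, losing at most $\sigma_iu_a$.

It remains to obtain profiles. Fix $a$, let $g=\lfloor m_a/N\rfloor+1$, and number the machines of $M_a$ with bins so that $B_1\geq\cdots\geq B_t$. Reject the jobs of the machines numbered below $g$. For $l\leq g\lfloor t/g\rfloor$, give machine $l$ a bin of size $B_{g\lceil l/g\rceil}$, together with the former jobs of machine $l+g-1$ if that machine exists. The other machines among $1,\ldots,t$ become idle. Since $l\leq g\lceil l/g\rceil\leq l+g-1$, the jobs fit and no machine gets a larger bin. Since $t-g+1\leq g\lfloor t/g\rfloor$, all jobs that were not rejected are placed. The rejected jobs have total size at most $2m_a4^a/N$. By \eqref{budget}, all losses sum to $O(\opt/N)$.
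\qed\end{proof}

\section{Using summaries to describe the jobs of one scale}\label{sumsec}
For a multiset $Y$ of sizes, $\vol(Y)$ is the sum of its elements, and $Y\cap I$ is the multiset of its elements in $I$. Fix a scale $b$ and an integer $0\leq k<r$. Split the sizes of scale $b$ into {\em classes} of $4^k$ consecutive sizes. This is possible because $4^k$ divides $3N/4$.

\begin{definition}
A {\em $k$-summary} of scale $b$ is a partition of the sizes of scale $b$ into intervals, called {\em cells}, together with two non-negative integers for each cell, its {\em count} and its {\em offset}, such that the following conditions hold.
\begin{description}
\item[\rm(S1)] Every cell lies in one class and has at most $2^k$ sizes. Its offset is at most $2^k$ times its count.
\item[\rm(S2)] If a cell has more than one size, its count is at most $2^{-k}$ times the total count of the cells of smaller sizes in its class.
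\end{description}
A multiset $Y$ {\em has} this summary if every cell $C$ has count $|Y\cap C|$ and offset $\sum_{y\in Y\cap C}(y-\min C)/u_b$.
\end{definition}
A summary $s$ determines $\vol(Y\cap C)$ for every cell. Hence it determines $\vol(Y)$, which we also denote by $\vol(s)$. We first show that few cells suffice. Let $\kappa_k=(6k+5)N/2^k$.

\begin{lemma}\label{few}
If $Y$ is a union of at most $N2^k$ groups, each consisting of $g$ equal elements, then $Y$ has a $k$-summary with at most $\kappa_k$ cells.
\end{lemma}
\begin{proof}
Cut each class into intervals of $2^k$ sizes, which gives at most $N/2^k$ intervals. For a size $x$, let $Q(x)$ be the number of groups in the class of $x$ whose elements are at most $x$, and let $Q^-(x)$ count those whose elements are below $x$. Mark $x$ if $Q^-(x)<(1+2^{-k})^t\leq Q(x)$ for some integer $t\geq0$. Refine the partition by making each marked size a cell of its own. Then (S1) holds.

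Consider an unmarked cell $[x,x']$. No power $(1+2^{-k})^t$ with $t\geq0$ lies in $(Q^-(x),Q(x')]$. Hence either $Q(x')=0$, or $Q(x')<(1+2^{-k})Q^-(x)$. This gives (S2).

Since $\log_2(1+2^{-k})\geq2^{-k}$, a class with $Q$ groups has at most $2^k\log_2(1+2Q)$ marked sizes. Add empty classes so that there are exactly $N/4^k$ classes. The average of $Q$ is then at most $8^k$. By concavity, there are at most $(N/2^k)\log_2(1+2\cdot8^k)\leq(3k+2)N/2^k$ marked sizes. Each of them adds at most two cells.
\qed\end{proof}

Next we show that a summary contains all that is needed for packing. The following lemma is a form of the rounding of Buchem et al.~\cite{BRVW}. We prove it using labels in the manner of \cite{GT}.

\begin{lemma}\label{swap}
Suppose that $\nu$ items are partitioned into classes, and that sizes within a class differ by at most $w$. Let $\Phi_K(t)$ be the total size of the $t$ smallest items of class $K$. There are $\mu$ bins. Bin $i$ has a target $T_i$ and an integer quota $n_{iK}\geq0$ for each class, where $\sum_in_{iK}$ is the number of items of $K$. If
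\begin{equation}\label{hall}
\sum_K\Phi_K\Big(\sum_{i\in S}n_{iK}\Big)\leq\sum_{i\in S}T_i\qquad\mbox{for every set $S$ of bins,}
\end{equation}
then in time polynomial in $\mu$ and $\nu$ we can assign the items so that every bin $i$ has load at most $T_i+w$.
\end{lemma}
\begin{proof}
Start with any assignment that meets the quotas, and give each bin the label $d_i=0$. The label $d(y)$ of an item $y$ is the label of its current bin. While some bin $i$ has load above $T_i+w$, do the following. If $i$ holds an item $y$ that is larger than an item $y'$ of the same class with $d(y')=d_i-1$, swap $y$ and $y'$. Otherwise increase $d_i$ by one. We maintain two invariants.
\begin{enumerate}
\item If $x>x'$ are items of one class, then $d(x)\leq d(x')+1$.
\item If $d_i>0$, the load of bin $i$ exceeds $T_i$.
\end{enumerate}
The second invariant holds because a bin is relabeled or loses load only when its load exceeds $T_i+w$, and it loses at most $w$. A relabeling preserves the first invariant because no swap was available. A swap lowers $d(y)$ from $d_i$ to $d_i-1$ and raises $d(y')$ to $d_i$. In their class, an item $x>y$ is larger than $y'$, so $d(x)\leq d_i$. An item $x'<y'$ is smaller than $y$, so $d(x')\geq d_i-1$. Thus swaps preserve the first invariant too.

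Suppose that a label reaches $\mu$. Then some $t\in\{0,\ldots,\mu-1\}$ is not the label of any bin. By the first invariant, the non-empty set $S=\{i:d_i>t\}$ holds the smallest items of every class. By \eqref{hall}, its total load is at most $\sum_{i\in S}T_i$, contradicting the second invariant. So there are at most $\mu^2$ relabelings.

Rank the items from $1$ to $\nu$ in non-decreasing order of size. The quantity $\sum_y\mathrm{rank}(y)\,d(y)$ starts at $0$ and is never negative. It decreases by at least $1$ in a swap and increases by at most $\nu^2$ in a relabeling. So there are at most $\mu^2\nu^2$ swaps.
\qed\end{proof}

\begin{lemma}\label{replace}
Fix $a$. For $k=0,\ldots,r-1$, let $X_k$ and $Y_k$ be multisets of sizes of scale $a-k$ that have a common $k$-summary. Given a packing of $\bigcup_kX_k$ into bins of size at most $2\cdot4^a$, we can pack $\bigcup_kY_k$ into the same bins, each enlarged by $9u_a$. The time is polynomial in $N$ and the number of bins.
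\end{lemma}
\begin{proof}
We apply Lemma \ref{swap} to the elements of $\bigcup_kY_k$, with the classes of the summaries. Sizes in a class of scale $a-k$ differ by less than $4^ku_{a-k}=u_a$, so we take $w=u_a$. Every element is larger than $u_a$, so there are at most $2N$ elements per bin. Let $n_{iK}$ be the number of elements of class $K$ in bin $i$ of the given packing, and let $T_i$ be $1+4/N$ times the load of that bin. Then $T_i+w$ exceeds the size of the bin by at most $9u_a$.

To verify \eqref{hall}, consider a class $K$ of scale $b=a-k$. Let $\Phi^X(t)$ and $\Phi^Y(t)$ be the sums of the $t$ smallest elements of $X_k\cap K$ and of $Y_k\cap K$. Since the counts agree, the $t$-th smallest elements of the two multisets lie in the same cell $C$. Let $t_0<t$ be the total count of the earlier cells of $K$. Since the offsets agree as well, $\Phi^Y(t_0)=\Phi^X(t_0)$. If $C$ has one size, then $\Phi^Y(t)=\Phi^X(t)$. Otherwise (S1) and (S2) give
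\[ \Phi^Y(t)-\Phi^X(t)\leq(t-t_0)\,2^ku_b\leq t_0u_b\leq\frac4N\,\Phi^X(t). \]
For a set $S$ of bins and $t=\sum_{i\in S}n_{iK}$, the elements of class $K$ that the given packing places in $S$ have total size at least $\Phi^X(t)$. Summing over $K$ yields \eqref{hall}.
\qed\end{proof}

We need one more bound. A {\em filling} for scale $a$ is a multiset of sizes of the scales $a-r+1,\ldots,a$ whose total is at most $3\cdot4^a$.

\begin{lemma}\label{fillings}
There are $2^{O(N)}$ fillings for each scale.
\end{lemma}
\begin{proof}
A filling has at most $t=12\cdot4^k$ elements of scale $a-k$. They can be chosen in at most $\binom{N+t}{t}\leq(e(1+4^{r-k}))^t$ ways. Finally, $\sum_{k<r}4^k(r-k+1)=O(N)$.
\qed\end{proof}

\section{Using plans to obtain a near optimal solution}\label{plansec}
For every $b$ and every $k$ with $|k|<r$, a plan will contain a summary of the jobs of scale $b$ that go to machines of scale $b+k$. Negative values of $k$ correspond to dedicated machines. Jobs with $k\geq r$ are treated as a divisible volume. Let
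\[ g_{b,k}=\left\lfloor\frac{n_b}{N2^{|k|}}\right\rfloor+1,\qquad \gamma_b=\sum_{|k|<r}(g_{b,k}-1)\leq\frac{3n_b}{N}. \]
By \eqref{budget}, $\gamma_b4^b\leq12V_b/N$.

Let ${\cal S}_{b,k}$ be the set of $|k|$-summaries of scale $b$ with at most $\kappa_{|k|}$ cells and total count at most $n_b$, in which all counts and offsets are divisible by $g_{b,k}$. If $n_b=0$, we keep only one such summary. The cell lengths, the counts divided by $g_{b,k}$, and the offsets divided by $g_{b,k}$ are three sequences of at most $\kappa_{|k|}$ non-negative integers, each with sum at most $N4^{|k|}$. Therefore
\begin{equation}\label{numsum}
|{\cal S}_{b,k}|\leq\binom{N4^{|k|}+\kappa_{|k|}}{\kappa_{|k|}}^3\leq\big(e(1+8^{|k|})\big)^{3\kappa_{|k|}}=2^{O((|k|+1)^2N/2^{|k|})}.
\end{equation}

\begin{definition}
A {\em plan} consists of summaries $s_{b,k}\in{\cal S}_{b,k}$ for all $b$ and $|k|<r$, and profiles $\beta_a$ for all $a$, that satisfy the following conditions.
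\begin{description}
\item[\rm(P1)] For every $b$ there are multisets $Y_{b,k}$, $|k|<r$, such that $Y_{b,k}$ has summary $s_{b,k}$, its multiplicities are divisible by $g_{b,k}$, and $\sum_k|Y_{b,k}\cap I|\leq|J_b\cap I|+\gamma_b$ for every interval $I$.
\item[\rm(P2)] For every $a$ there are multisets $X_0,\ldots,X_{r-1}$, where $X_k$ has summary $s_{a-k,k}$, whose union can be packed into the bins of $\beta_a$.
\item[\rm(P3)] For every $a$, the number of bins of $\beta_a$ plus the total count of the summaries $s_{a-k,k}$ with $k<0$ is at most $m_a$.
\end{description}
\end{definition}
The multisets in (P1) and (P2) need not be the same, so the two conditions can be tested separately. We call the elements of $Y_{b,k}$ {\em slots}. The next lemma shows that the slots can be almost filled with jobs.

\begin{lemma}\label{slots}
If (P1) holds for $b$, we can place jobs of $J_b$ in distinct slots, each job in a slot of at least its size, so that the jobs left over have total size at most $V_b+\gamma_b4^b-\sum_k\vol(s_{b,k})$.
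\end{lemma}
\begin{proof}
Let $Y=\bigcup_kY_{b,k}$. Scan the sizes $x$ of scale $b$ in decreasing order, and place as many jobs of size $x$ as possible in vacant slots of size at least $x$. The number $\lambda(x)$ of such slots that stay vacant satisfies
\begin{equation}\label{backlog}
\lambda(x)=\max\{0,\ \lambda(x+u_b)+|Y\cap\{x\}|-|J_b\cap\{x\}|\},
\end{equation}
starting from $\lambda(4^b+u_b)=0$. Thus $\lambda(x)$ is the maximum of $0$ and the numbers $|Y\cap I|-|J_b\cap I|$ over the intervals $I=[x,x']$. So the inequalities in (P1) are equivalent to $\lambda(x)\leq\gamma_b$ for all $x$. It follows that for every real $t\in(0,4^b]$, the number of placed jobs of size at least $t$ is at least $|Y\cap[t,4^b]|-\gamma_b$. Integrating over $t$ shows that the placed jobs have total size at least $\vol(Y)-\gamma_b4^b$.
\qed\end{proof}

We now define the value of a plan. Let $R_b$ be the bound of Lemma \ref{slots}, rounded up to a multiple of $V_b/N$, with $R_b=0$ if $n_b=0$. It takes one of the $N+13$ values $0,V_b/N,\ldots,(N+12)V_b/N$. Let
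\[ E_a=\vol(\beta_a)-\sum_{k\geq0}\vol(s_{a-k,k}) \]
be the free space in the bins of scale $a$. The {\em stages} are the $H'=2(H+r)+1$ integers from $-H-r$ to $H+r$. Let $q=P/(NH')$. Starting with $z_{-H-r-1}=0$, define for each stage $a$
\begin{equation}\label{carry}
z_a=q\cdot\big\lceil\max\{0,\ z_{a-1}+R_{a-r}-E_a\}/q\big\rceil .
\end{equation}
This number bounds the volume of tiny jobs that still await a machine. We have $z_a\leq\sum_bR_b+H'q\leq2P$.

Next, consider assigning the bins of $\beta_a$, and the slots counted by the summaries $s_{a-k,k}$ with $k<0$, to distinct machines of $M_a$. Machine $i$ is charged $cost_i(B)$ for a bin of size $B$, it is charged $(\sigma_i-1)\max C$ for a slot in cell $C$, and it is charged $f_i$ if it receives nothing. Let $A_a$ be the minimum total charge plus $\sum_{k<0}\vol(s_{a-k,k})$. The {\em value} of the plan is $\sum_aA_a+z_{H+r}$.

\begin{lemma}\label{forward}
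There is a plan of value at most $(1+O(1/N))\opt$.
\end{lemma}
\begin{proof}
Take the solution of Lemma \ref{binned} and its profiles. Let $X_{b,k}$ be the multiset of jobs of scale $b$ on machines of scale $b+k$, and write $g=g_{b,k}$. Sort $X_{b,k}$ in non-increasing order and cut it into groups of $g$ jobs. Delete the last group if it is incomplete, and round every group down to its smallest element. Call the result $Y_{b,k}$. For every $t$,
\[ 0\leq|X_{b,k}\cap[t,\infty)|-|Y_{b,k}\cap[t,\infty)|\leq g-1. \]
Hence $|Y_{b,k}\cap I|\leq|X_{b,k}\cap I|+g-1$ for every interval $I$, and $0\leq\vol(X_{b,k})-\vol(Y_{b,k})\leq(g-1)4^b$. There are at most $N2^{|k|}$ groups, so by Lemma \ref{few}, $Y_{b,k}$ has a summary $s_{b,k}\in{\cal S}_{b,k}$. Condition (P1) follows by summing over $k$. Conditions (P2) and (P3) hold because we only deleted and shrank jobs.

To bound $A_a$, keep every bin and every rounded job on its machine. A dedicated machine whose job was deleted is charged $f_i$, which is at most its former cost. Consider any other dedicated machine $i\in M_a$, with a job of size $p$ and scale $b=a+|k|$. It contributes at most $p+(\sigma_i-1)(p+2^{|k|}u_b)$ to $A_a$. Since $\sigma_i-1\leq f_i/p\leq\sigma_i4^{1-|k|}$, this exceeds its former cost $\sigma_ip$ by at most $4\cdot2^{-|k|}\sigma_iu_b\leq8\sigma_ip/N$. So $\sum_aA_a$ is at most $1+8/N$ times the nominal cost of the machines.

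Finally, let $\rho_b=V_b-\sum_k\vol(X_{b,k})$. Then
\[ \rho_b\leq R_b\leq\rho_b+2\gamma_b4^b+V_b/N\leq\rho_b+25V_b/N. \]
Let $S_a$ be the total size of the jobs of scale at most $a-r$ on $M_a$. Then $S_a\leq E_a$. These jobs are counted in the numbers $\rho_b$, so $D_a=\sum_{b\leq a-r}R_b-\sum_{a'\leq a}S_{a'}$ is non-negative. By induction using \eqref{carry}, $z_a$ is at most $D_a$ plus $q$ times the number of stages up to $a$. Since $\sum_b\rho_b-\sum_aS_a$ is the total size of the rejected jobs, $z_{H+r}$ exceeds the rejection cost by at most $26P/N$.
\qed\end{proof}

The next section is devoted to the proof of the following theorem.

\begin{theorem}\label{aux}
A plan of minimum value can be found in time $2^{O(N)}H^{O(1)}$. Within the same time we obtain the multiplicities of the multisets in (P1), the assignments that define $A_a$, and a packing as in (P2) for every $a$ with $m_a<N^3$.
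\end{theorem}

We first derive our main result from it.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given $\eps\in(0,1]$ and an instance of \gebp, returns a $(1+\eps)$-approximate solution in time $2^{O(1/\eps)}+O(n+m)$.
\end{theorem}
\begin{proof}
Compute a plan by Theorem \ref{aux}. We turn it into a solution in three steps.

In the first step we place jobs in slots by Lemma \ref{slots}. From now on a job goes wherever its slot goes. The leftover jobs of scale $b$ have total size at most $R_b$. We assign the bins, and the slots with $k<0$, to machines as in the definition of $A_a$. Suppose that machine $i\in M_a$ receives a slot of size $y$ in cell $C$. Then $y>4^a\geq c_i$, so the machine costs at most $\sigma_iy\leq y+(\sigma_i-1)\max C$. This is its contribution to $A_a$.

In the second step, for each $a$, we pack the slots of $\bigcup_{k\geq0}Y_{a-k,k}$ into the bins of $\beta_a$, enlarged by $9u_a$. Such a packing exists by (P2) and Lemma \ref{replace}. If $m_a<N^3$, that lemma finds it in time $N^{O(1)}$. Otherwise we use a linear program. It has a non-negative variable for every pair of a bin size $B$ and a filling of total size at most $B+9u_a\leq3\cdot4^a$. Its equations prescribe the number of bins of each size and the number of slots of each size. The program is feasible, it has $2^{O(N)}$ variables by Lemma \ref{fillings}, and it has at most $(r+2)N$ equations. Round a basic feasible solution down, and reject the jobs in the slots that remain uncovered. Their total size is at most $3(r+2)N4^a\leq m_a4^a/N$.

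In the third step we keep a pool of leftover jobs and scan the stages $a$ in increasing order. At stage $a$ we add the leftover jobs of scale $a-r$ to the pool. All jobs in the pool then have size at most $4^{a-r}=u_a$. For each bin of $\beta_a$ whose load is below its size $B$, we move jobs from the pool to the bin until the load is at least $B$ or the pool is empty. Unless the pool becomes empty, it loses a volume of at least $E_a$. By \eqref{carry} and induction, its volume after stage $a$ is at most $z_a$. After the last stage we reject the pool.

Every bin of size $B$ on $M_a$ ends with load at most $B+9u_a$. By \eqref{budget}, the cost of the solution exceeds the value of the plan by at most
\[ \sum_a\sum_{i\in M_a}9\sigma_iu_a+\sum_a\frac{m_a4^a}{N}\leq\frac{40\opt}{N}. \]
Together with Lemmas \ref{round} and \ref{forward}, this gives the ratio $1+O(1/N)$.

There are $O(n)$ slots and at most $m$ bins, so handling individual jobs, slots, and machines takes $O(n+m)$ time. All other work is done on multiplicities or on $N^{O(1)}$ objects per stage, and takes $2^{O(N)}H^{O(1)}$ time. By the inequality $xy\leq x^2+y^2$, this is at most $2^{O(N)}+\log^{O(1)}(n+m)$.
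\qed\end{proof}

Assumption \eqref{assump} is needed only approximately and in aggregate.

\begin{corollary}
Suppose that \eqref{assump} is replaced by $\sum_if_i\geq\theta\sum_ic_i\sigma_i$ for a given $\theta\in(0,1]$, and machine $i$ costs $f_i+\sigma_i\max\{0,L_i-c_i\}$. Then a $(1+\eps)$-approximate solution can be found in time $2^{O(1/(\theta\eps))}+O(n+m)$.
\end{corollary}
\begin{proof}
Replacing each $f_i$ by $c_i\sigma_i$ adds the same constant to the cost of every solution. This constant is at most $(1/\theta-1)\sum_if_i$, so the optimum grows by a factor of at most $1/\theta$. Apply Theorem \ref{main} with accuracy $\theta\eps$.
\qed\end{proof}

\section{Finding an optimal plan via dynamic programming}\label{dpsec}
We first handle the conditions of one scale at a time. All numbers in this section are rationals with $O(H)$ bits.

\begin{lemma}\label{testone}
Given $b$ and the summaries $s_{b,k}$, we can test (P1), and find the multisets if they exist, in time $2^{O(N)}H^{O(1)}$.
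\end{lemma}
\begin{proof}
Scan the sizes of scale $b$ in decreasing order. At each size, try all possible multiplicities of this size in the $2r-1$ multisets $Y_{b,k}$. A state lists, for each $k$, the count and offset accumulated so far in the current cell of $s_{b,k}$. When a cell ends, they must equal the prescribed values. All these numbers are multiples of $g_{b,k}$ and are at most $N^2g_{b,k}$, so there are $N^{O(r)}=2^{O(N)}$ states and transitions. For each state we keep the smallest attainable value of $\lambda$ in \eqref{backlog}, and we discard the state if this value exceeds $\gamma_b$. This is correct because \eqref{backlog} is monotone in $\lambda$.
\qed\end{proof}

For (P2) we use the halving method of Jansen and Rohwedder \cite{JR} with a weighted norm.

\begin{lemma}\label{testtwo}
Given $a$, the profile $\beta_a$, and the summaries $s_{a-k,k}$ for $k\geq0$, we can test (P2) in time $2^{O(N)}H^{O(1)}$. If it holds and $m_a<N^3$, we also find a packing.
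\end{lemma}
\begin{proof}
We use integer vectors with one coordinate for each bin size and two coordinates for each cell of the given summaries. The dimension is $d\leq2N+2\sum_k\kappa_k=O(N)$. A bin size $B$ and a filling of total size at most $B$ define a {\em configuration}. This vector has a $1$ in the coordinate of $B$, and it lists the count and the offset of the filling in each cell. There are $2^{O(N)}$ configurations. Let $\tau$ be the vector that lists the multiplicities of $\beta_a$ and the counts and offsets of the summaries. Then (P2) holds if and only if $\tau$ is a sum of configurations, with repetitions allowed.

Define the norm $\|x\|=\sum_l\omega_l|x_l|$, where the weight $\omega_l$ is $1$ for a bin size, $4^{-k}$ for a count of $s_{a-k,k}$, and $8^{-k}$ for an offset of $s_{a-k,k}$. An element of scale $a-k$ contributes at most $2\cdot4^{-k}$ to the norm, and its size exceeds $4^{a-k-1}$. As $B\leq2\cdot4^a$, every configuration has norm at most $17$.

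For $0<\omega\leq1$ and real $\xi$, we have $\sum_{t\in\mathbb Z}e^{-\omega|t-\xi|}\leq2/(1-e^{-\omega})\leq4/\omega$. Hence the number of integer vectors within distance $17d+1$ of any given point is at most
\begin{equation}\label{ball}
e^{17d+1}\prod_l\frac4{\omega_l}=2^{O(d+\sum_kk\kappa_k)}=2^{O(N)}.
\end{equation}

Consider configurations $v_1,\ldots,v_\mu$ with sum $v$. The polytope $\{x\in[0,1]^\mu:\sum_ix_iv_i=v/2\}$ is non-empty, and a vertex of it has at most $d$ fractional coordinates. Rounding these to the nearest integers splits the configurations into two parts, each with a sum within distance $17d/2$ of $v/2$. Apply this recursively to a representation of $\tau$. By induction, each part at depth $t$ has a sum within distance $17d$ of $\tau/2^t$. At depth $T=\lceil\log_2(2+\|\tau\|)\rceil=O(H)$, the sums have norm at most $17d+1$.

Let ${\cal Z}_T$ be the set of all vectors of norm at most $17d+1$ that are sums of configurations, including $0$. Configurations are non-negative, so we can compute ${\cal Z}_T$ by a search from $0$ that stays within this norm. For $t=T-1,\ldots,0$, compute
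\[ {\cal Z}_t=\{x+x':\ x,x'\in{\cal Z}_{t+1},\ \|x+x'-\tau/2^t\|\leq17d\}. \]
Then (P2) holds if and only if $\tau\in{\cal Z}_0$. By \eqref{ball}, each of these sets has $2^{O(N)}$ elements. If $m_a<N^3$ and $\tau\in{\cal Z}_0$, then $\|\tau\|=N^{O(1)}$, and we recover the packing by tracing the computation back.
\qed\end{proof}

\noindent{\em Proof of Theorem \ref{aux}.}
The machines of $M_a$ have $O(N^2H)$ distinct pairs $(c_i,\sigma_i)$, and there are $O(N)$ bin sizes and cells. So, given $\beta_a$ and the summaries $s_{a-k,k}$, testing (P3) and computing $A_a$ is a transportation problem, solvable in time $(NH)^{O(1)}$.

We find a shortest path in a layered graph with one layer of edges for each stage. Stage $t$ tests (P1) for $b=t$, tests (P2) and (P3) for $a=t$, and computes $R_t$, $z_t$, and $A_t$. Thus $s_{b,k}$ is needed only at stages $b$ and $b+k$, and $R_b$ only at stages $b$ and $b+r$. A node between stages $t$ and $t+1$ consists of
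\begin{itemize}
\item the summaries $s_{b,k}$ with $\min\{b,b+k\}\leq t<\max\{b,b+k\}$,
\item the numbers $R_b$ with $t-r<b\leq t$, and
\item the number $z_t$.
\end{itemize}
For each $k$ a node contains $|k|$ summaries. By \eqref{numsum}, the number of nodes in a layer is at most
\[ 2^{O\left(N\sum_k(|k|+1)^3/2^{|k|}\right)}\cdot(N+13)^r\cdot(2NH'+1)=2^{O(N)}H. \]
A candidate edge of stage $t$ is given by a node before the stage, a node after it, a summary $s_{t,0}$, and a profile $\beta_t$. These determine everything that stage $t$ needs. We keep the edge if its nodes agree on their common entries, the three tests succeed, and $R_t$ and $z_t$ have the values prescribed by their definitions. Its length is $A_t$.

The path starts at the node before the first stage that has $z=0$; its other entries concern scales without jobs and are fixed. Every node after the last stage is joined to a sink by an edge of length $z_{H+r}$. Paths to the sink correspond to plans, and the length of a path is the value of its plan. There are $2^{O(N)}H^{O(1)}$ candidate edges, and by Lemmas \ref{testone} and \ref{testtwo} each is evaluated in time $2^{O(N)}H^{O(1)}$.
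\qed

\section{An almost matching lower bound for \ebp}\label{lowersec}
Chen, Jansen, and Zhang \cite{CJZ} proved that under ETH the makespan cannot be approximated in time $2^{O((1/\eps)^{1-\delta})}$ times a polynomial, for any $\delta>0$. For a sum objective one needs many machines to be overloaded. Chen, Tao, and Verschae \cite{CTV} achieved this for $\ell_q$-norms by combining a gap version of satisfiability with the construction of Behrend \cite{Behrend}; see also \cite{Wang}. Their reduction can be used to exclude the same running time for \ebp. We give a short proof along their lines that makes the loss in the exponent explicit. The logical gadget is the one used for graph balancing in \cite{EKS}. Logarithms are to base $2$.

\begin{theorem}\label{lower}
Assuming ETH, there is a constant $c$ such that \ebp\ has no approximation scheme with running time
\[ 2^{O\left((1/\eps)\cdot2^{-c\sqrt{\log(1/\eps)}}\right)}\cdot|I|^{O(1)}, \]
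where $|I|$ is the input length.
\end{theorem}

We use two known results. First, ETH implies that 3-SAT with $\nu_0$ clauses cannot be decided in time $2^{o(\nu_0)}$ \cite{IPZ}. The second is the quasi-linear PCP theorem \cite{Dinur}, followed by the degree reduction of \cite{PY}. It gives constants $\alpha>0$ and $D\geq2$ and a polynomial time reduction with the following properties. A 3-SAT formula with $\nu_0$ clauses is mapped to a formula with $\nu\leq\nu_0\log^{O(1)}\nu_0$ clauses of at most three literals, in which each variable occurs at most $D$ times. If the first formula is satisfiable, so is the second. Otherwise every assignment violates at least $\alpha\nu$ clauses of the second.

By taking disjoint copies we may assume that $\nu\geq\nu_0$, and we assume that $\nu_0$ is sufficiently large. Let $\ell=\lceil\sqrt{\log(3\nu)}\,\rceil+1$ and $W=2^{\ell-1}$, and write $[W]=\{1,\ldots,W\}$. Then $W^{\ell-1}\geq3\nu$ and $W^\ell=\nu2^{O(\ell)}$.

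\paragraph{The graph.} We build a graph with edge weights $w_e$ and vertex bounds $h_v$. Each variable has two literal vertices of bound $D$, joined by a {\em variable edge} of weight $D$. Each clause has a vertex whose bound is its number of literals minus one. For each occurrence of a literal in a clause, a path of $2\ell$ edges of weight $1$ leads from the literal to the clause, and its inner vertices have bound $1$. The graph has $m=O(\ell\nu)$ vertices and maximum degree at most $\Delta=D+1$.

\begin{lemma}\label{labels}
In polynomial time we can find $U=\nu2^{O(\ell)}$ and integers $\varphi(e)\geq U$ for the edges with the following properties. For every vertex $v$, the sum $\varphi(v)=\sum_{e\ni v}\varphi(e)$ is less than $(\Delta+1)U$, and the edges at $v$ form the only multiset of edges with this sum.
\end{lemma}
\begin{proof}
The edges of each path belong to {\em layers} $0,\ldots,2\ell-1$ in order, and the variable edges belong to layer $0$. We give each edge an {\em address} in $[W]^\ell$. Each variable gets its own prefix in $[W]^{\ell-1}$, and its edges of layer $0$ get distinct addresses with this prefix. Likewise each clause gets its own prefix, and its edges get distinct addresses with this prefix. The map from the first to the last address of each path extends to a permutation $\pi$ of $[W]^\ell$.

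By the Bene\v{s} construction \cite{Benes}, $\pi$ is a composition of $2\ell-1$ permutations, where the $t$-th changes only coordinate $i_t$ and $(i_1,\ldots,i_{2\ell-1})=(1,2,\ldots,\ell,\ldots,2,1)$. To see this, form a $W$-regular bipartite multigraph by joining the last $\ell-1$ coordinates of $x$ to those of $\pi(x)$, for every $x$. Split it into $W$ perfect matchings. Replace the first coordinate of $x$ by the index of its matching, recurse within each matching, and finally set the first coordinate to that of $\pi(x)$.

The edge of a path in layer $t$ gets the image of the path's first address under the first $t$ permutations. Edges of one layer thus have distinct addresses. Put $i_0=i_{2\ell}=\ell$. For each vertex $v$ there is a coordinate $i(v)$ outside of which the addresses of its edges agree, and $i(v)\in\{i_t,i_{t+1}\}$ whenever $v$ has an edge in layer $t$.

For an edge $e$ with layer $t$ and address $x$, encode the triple $(t,x_{i_t},x_{i_{t+1}})$ as a {\em color} $\chi\in[2\ell W^2]$. Let $\varphi(e)$ be the integer with the digits
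\[ \big(1,\ \chi,\chi^2,\ldots,\chi^\Delta,\ \|x\|_2^2,\ x_1,\ldots,x_\ell\big). \]
Here the radix of every position after the first is one more than $\Delta$ times its largest possible digit. Let $U$ be the place value of the leading digit, so $U=(\Delta W+1)^\ell(\ell W)^{O(1)}=\nu2^{O(\ell)}$. Adding at most $\Delta$ of these integers causes no carries, and hence $\varphi(v)<(\deg v+1)U$.

Suppose that a multiset $A$ of edges has sum $\varphi(v)$. Then $|A|\leq\Delta$, so the sums agree in every digit. In particular $|A|=\deg v$. The power sums of the colors agree, so by Newton's identities there is a color preserving bijection between $A$ and the edges at $v$. Corresponding edges have the same layer and the same coordinate $i(v)$. Delete this coordinate from all addresses. The edges at $v$ then share one address $\bar x$, and the addresses $x$ in $A$ satisfy $\sum x=|A|\bar x$ and $\sum\|x\|_2^2=|A|\|\bar x\|_2^2$. Hence $\sum\|x-\bar x\|_2^2=0$. So corresponding edges have the same layer and address, and they are equal.
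\qed\end{proof}

\noindent{\em Proof of Theorem \ref{lower}.}
Take $m$ machines of rate $1$ and capacity $Q=4W(\Delta+1)U$. Each edge $e$ gives a {\em light} job of size $W\varphi(e)$ and a {\em heavy} job of size $W\varphi(e)+w_e$. Each vertex $v$ gives a {\em vertex job} of size $Q-W\varphi(v)-h_v>3Q/4$. A solution costs $mQ+X$, where $X$ is its total overtime. The total size of the jobs is at least $mQ-Dm$, so the total unused capacity is at most $X+Dm$.

Suppose that the formula is satisfiable. Give each vertex job its own machine, and give the two jobs of each edge to its two endpoints as follows. The heavy job of a variable edge goes to the false literal. In each clause choose one true literal. On its path every heavy job goes to the endpoint closer to the literal, and on the other paths it goes to the endpoint closer to the clause. The heavy jobs at each vertex $v$ have total weight at most $h_v$, so $X=0$.

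Now suppose that the formula is not satisfiable, and consider any solution. Call $v$ {\em good} if its job is the only vertex job on its machine and the load of this machine lies in $(Q-W/2,Q]$. A machine with $t\geq2$ vertex jobs has overtime at least $t$, and any overloaded machine has overtime at least $1$. So at most $X+2(X+Dm)/W$ vertices are not good.

Let $v$ be good. Let $A$ be the multiset of the edges of the other jobs on its machine, and let $\omega$ be the total weight of the heavy ones. Then
\[ h_v-W/2<W\Big(\sum_{e\in A}\varphi(e)-\varphi(v)\Big)+\omega\leq h_v. \]
The right inequality gives $\sum_{e\in A}\varphi(e)\leq\varphi(v)$. Hence $|A|\leq\Delta$ and $\omega\leq\Delta D<W/2$, and the left inequality gives $\sum_{e\in A}\varphi(e)=\varphi(v)$. By Lemma \ref{labels}, the machine holds exactly one job of each edge at $v$, and $\omega\leq h_v$.

If both literal vertices of a variable are good, exactly one of them holds the heavy job of the variable edge, and we declare that literal false. We set the other variables arbitrarily. Consider a clause such that its vertex, the inner vertices of its paths, and both literal vertices of each of its variables are good. The clause vertex holds the light job of one of its edges. So the previous vertex on that path holds the heavy job of this edge, and therefore the light job of its other edge. Continuing along the path, the literal vertex holds a heavy job of weight $1$. It cannot also hold the heavy job of weight $D$, so the literal is true and the clause is satisfied. Each vertex that is not good affects at most $D$ clauses, and thus
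\[ \alpha\nu\leq D\big(X+2(X+Dm)/W\big). \]
Since $m/W=o(\nu)$, we obtain $X\geq\alpha\nu/(2D)$.

Therefore a $(1+\eps)$-approximation decides satisfiability whenever $1/\eps>2DmQ/(\alpha\nu)$. The right hand side is $\nu2^{O(\ell)}$, so we may take $1/\eps=\lceil\nu_02^{c_0\sqrt{\log\nu_0}}\rceil$ for a suitable constant $c_0$. With $c=c_0+1$, a scheme as in the theorem would decide 3-SAT in time $2^{O(\nu_02^{-\sqrt{\log\nu_0}})}\cdot\nu_0^{O(1)}=2^{o(\nu_0)}$, contradicting ETH.
\qed

\begin{thebibliography}{99}
\bibitem{AAWY} N.~Alon, Y.~Azar, G.~J. Woeginger, and T.~Yadid. Approximation schemes for scheduling on parallel machines. {\em Journal of Scheduling}, 1, 1998.
\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\em Proceedings of the National Academy of Sciences}, 32, 1946.
\bibitem{Benes} V.~E. Bene\v{s}. {\em Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
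\bibitem{BDJR} S.~Berndt, M.~A. Deppert, K.~Jansen, and L.~Rohwedder. Load balancing: the long road from theory to practice. In {\em Proc.\ ALENEX}, 2022. arXiv:2107.13638.
\bibitem{BRVW} M.~Buchem, L.~Rohwedder, T.~Vredeveld, and A.~Wiese. Additive approximation schemes for load balancing problems. In {\em Proc.\ ICALP}, 2021. arXiv:2007.09333.
\bibitem{CJZ} L.~Chen, K.~Jansen, and G.~Zhang. On the optimality of exact and approximation algorithms for scheduling problems. {\em Journal of Computer and System Sciences}, 96, 2018.
\bibitem{CTV} L.~Chen, L.~Tao, and J.~Verschae. Tight running times for minimum $\ell_q$-norm load balancing: beyond exponential dependencies on $1/\epsilon$. In {\em Proc.\ SODA}, 2022. arXiv:2107.06261.
\bibitem{CL} E.~G. Coffman Jr.\ and G.~S. Lueker. Approximation algorithms for extensible bin packing. {\em Journal of Scheduling}, 9, 2006.
\bibitem{DKST} P.~Dell'Olmo, H.~Kellerer, M.~G. Speranza, and Z.~Tuza. A 13/12 approximation algorithm for bin packing with extendable bins. {\em Information Processing Letters}, 65, 1998.
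\bibitem{DS} P.~Dell'Olmo and M.~G. Speranza. Approximation algorithms for partitioning small items in unequal bins to minimize the total size. {\em Discrete Applied Mathematics}, 94, 1999.
\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. {\em Journal of the ACM}, 54, 2007.
\bibitem{EKS} T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall. Graph balancing: a special case of scheduling unrelated parallel machines. {\em Algorithmica}, 68, 2014.
\bibitem{ET} L.~Epstein and T.~Tassa. Vector assignment schemes for asymmetric settings. {\em Acta Informatica}, 42, 2006.
\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\eps$ in linear time. {\em Combinatorica}, 1, 1981.
\bibitem{GT} A.~V. Goldberg and R.~E. Tarjan. A new approach to the maximum-flow problem. {\em Journal of the ACM}, 35, 1988.
\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. A polynomial approximation scheme for scheduling on uniform processors: using the dual approximation approach. {\em SIAM Journal on Computing}, 17, 1988.
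\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? {\em Journal of Computer and System Sciences}, 63, 2001.
\bibitem{Jansen} K.~Jansen. An EPTAS for makespan minimization on uniform machines. arXiv:2612.07761, 2026.
\bibitem{JKV} K.~Jansen, K.-M. Klein, and J.~Verschae. Closing the gap for makespan scheduling via sparsification techniques. {\em Mathematics of Operations Research}, 45, 2020.
\bibitem{JR} K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and convolution. {\em Mathematics of Operations Research}, 48, 2023. arXiv:1803.04744.
\bibitem{Levin} A.~Levin. Approximation schemes for the generalized extensible bin packing problem. arXiv:1905.09750, 2019. Journal version in {\em Algorithmica}, 84, 2022.
\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. {\em Journal of Computer and System Sciences}, 43, 1991.
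\bibitem{Wang} H.~Wang. The approximation complexity of minimum-entropy and concave-cost couplings. arXiv:2612.12535, 2026.
\end{thebibliography}

\end{document}
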